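\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CU}{\mathcal U}
\newcommand{\RO}{\mathrm O}
\newcommand{\RU}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\tK}{\widetilde K}
\newcommand{\tKp}{\widetilde K'}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cort}[thm]{Corollary}
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{dfnt}[thm]{Definition}
\numberwithin{equation}{section}

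\begin{document}
\title{Homological Multiplicity One for Archimedean Theta Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homological theta lifting, Jordan--H\"older multiplicity, lowest degree $K$-type}
\subjclass[2020]{11F27, 22E50}

\begin{abstract}
Geng and Wu showed that the small theta lift occurs exactly once in the full theta lift. We determine all archimedean dual pairs for which it always occurs exactly once in the direct sum of all the homological theta lifts. Every irreducible dual pair has this property in at least one direction. The proof rests on a lower bound for the degrees of the $K$-types in the higher theta lifts. For these pairs we also recover the theta correspondence from the Euler--Poincar\'e characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,G')$ be an ordered reductive dual pair in a real symplectic group. Choose maximal compact subgroups $K\subseteq G$ and $K'\subseteq G'$ inside a common maximal compact subgroup of the symplectic group. Write $\g=\fk\oplus\p$ and $\g'=\fk'\oplus\p'$ for the complexified Cartan decompositions. A tilde indicates the preimage in the metaplectic group. The Fock model $\CP$ of the Weil representation is a polynomial ring with commuting actions of $(\g,\tK)$ and $(\g',\tKp)$.

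The \emph{homological theta lifts} of a genuine $(\g,\tK)$-module $\pi$ of finite length are the relative Lie algebra homology groups
\[
\Theta_i(\pi):=H_i(\g,K;\CP\otimes\pi^\vee),\qquad i\geq0.
\]
They are $(\g',\tKp)$-modules of finite length (Corollary~\ref{Cor: finite}). Let $\CR$ be the set of classes of irreducible $(\g,\tK)$-quotients of $\CP$. For $\pi\in\CR$, the module $\Theta_0(\pi)$ is the full theta lift. By Howe's duality theorem \cite[Theorem 2.1]{Ho89b}, it has a unique irreducible quotient, the small theta lift $\theta(\pi)$, and $\theta$ is a bijection from $\CR$ onto the corresponding set for $G'$.

The \emph{degree} of a $\tK$-type or $\tKp$-type is the first polynomial degree in which it appears in $\CP$. The degree of a module is the least degree of its types, with $\deg 0=\infty$. Our starting point is the following theorem of Geng and Wu.

\begin{thm}[\cite{GW26a}]\label{Thm: GW}
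Let $\pi\in\CR$. Then $[\Theta_0(\pi):\theta(\pi)]=1$. Moreover $\deg\theta(\pi)=\deg\pi$, and every other constituent of $\Theta_0(\pi)$ has larger degree.
\end{thm}

Wu \cite{Wu26} has treated the same multiplicity for non-archimedean pairs of type II. Higher theta lifts were introduced for $p$-adic groups by Adams, Prasad and Savin \cite{APS17}, who proposed using the Euler--Poincar\'e characteristic to study $\Theta_0(\pi)$ and $\theta(\pi)$. In the archimedean case, Lang \cite{La} gave conditions under which $\CP$ is projective, and Geng and Xue \cite{GX26} proved that the smooth higher lifts have finite length. For $(\GL_n,\GL_m)$, Geng and Wu \cite{GW26b} computed the Euler--Poincar\'e characteristic of the smooth lifts. For $n\leq m$ they showed that the higher ones vanish under a condition on $L$-factors, and that they do not always vanish if $m\leq 2n-2$.

We ask whether $\theta(\pi)$ can appear again in a higher theta lift. By the K\"unneth formula, it suffices to consider irreducible dual pairs. The following table lists them, with a size condition (S) for each.
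\[
\begin{array}{c|c|c|l}
\text{Case}&G&G'&\text{Condition (S)}\\ \hline
1&\Sp_{2n}(\BR)&\RO(r,s)&2n\leq r+s+1\\
2&\RO^*(2n)&\Sp(r,s)&n\leq r+s+1\\
3&\RU(p,q)&\RU(r,s)&p+q\leq r+s+1\ \text{ or }\ pq=0\\
4&\RO(p,q)&\Sp_{2m}(\BR)&p+q\leq 2m+3\ \text{ or }\ \min(p,q)\leq1\\
5&\Sp(p,q)&\RO^*(2m)&p+q\leq m\ \text{ or }\ pq=0\\
6&\RO_n(\BC)&\Sp_{2m}(\BC)&n\leq 2m+2\\
7&\Sp_{2n}(\BC)&\RO_m(\BC)&2n\leq m\\
8&\GL_n(D)&\GL_m(D)&n\leq m\qquad(D=\BR,\BC,\BH)
\end{array}
\]
Here is the main theorem of the paper.

\begin{thm}\label{Thm: main}
Let $(G,G')$ be an irreducible dual pair. The equality
\[
\sum_{i\geq0}\,[\Theta_i(\pi):\theta(\pi)]=1
\]
holds for every $\pi\in\CR$ if and only if $(G,G')$ satisfies \textup{(S)}.
\end{thm}

At least one of $(G,G')$ and $(G',G)$ always satisfies (S). No temperedness, unitarity or $L$-factor assumption is made on $\pi$.

The sufficiency of (S) comes from an estimate for degrees. For small $i$, the estimate often needs no condition on the sizes of the groups.

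\begin{thm}\label{Thm: degree}
Let $(G,G')$ be an irreducible dual pair, $\pi\in\CR$ and $i>0$. Then
\[
\deg\Theta_i(\pi)>\deg\pi
\]
in each of the following situations:
\begin{enumerate}
\item $(G,G')$ satisfies \textup{(S)};
\item $i=1$ in Cases 1--3, or $i\leq3$ in Case 4, or $i\leq2$ in Case 6.
\end{enumerate}
\end{thm}

To prove this, we bound $\Theta_i(\pi)$ by the Koszul homology of $\CP$, which is known from \cite{En88,EW04,SSW13}. The $K$-types in the higher Koszul homology may have large degree, but they become small after a twist by a suitable character of $K$. Applying the same bound to the lift in the opposite direction shows that the $K$-types of $\pi$ cannot become that small.

The necessity of (S) is proved by constructing examples. In Cases 1--4 they also show that the range of $i$ in Theorem~\ref{Thm: degree}(2) is optimal.

\begin{thm}\label{Thm: converse}
If an irreducible dual pair does not satisfy \textup{(S)}, then $\theta(\pi)$ is a constituent of $\Theta_i(\pi)$ for some $\pi\in\CR$ and some $i>0$. One can take $i=2$ in Cases 1--3 and $i=4$ in Case 4.
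\end{thm}

Put $\EP(\pi):=\sum_i(-1)^i[\Theta_i(\pi)]$ in the Grothendieck group. Under (S), this virtual module determines the small theta lift.

\begin{cort}\label{Cor: EP}
Assume \textup{(S)} and let $\pi\in\CR$. Among the irreducible modules with nonzero coefficient in $\EP(\pi)$, there is exactly one of least degree. It is $\theta(\pi)$, and its coefficient is $1$. The classes $\EP(\pi)$, $\pi\in\CR$, are linearly independent.
\end{cort}

We also obtain an extension of Theorem~\ref{Thm: GW} to reducible modules.

\begin{cort}\label{Cor: reducible}
Assume \textup{(S)}, or that the pair belongs to one of Cases 1--4 and 6. Let $\pi\in\CR$, and let $X$ be a module of finite length whose constituents all lie in $\CR$ and have degree at least $\deg\pi$. Then $[\Theta_0(X):\theta(\pi)]=[X:\pi]$.
\end{cort}

We work with Harish-Chandra modules throughout and make no assertion about the smooth higher lifts. When (S) fails, we do not compute $[\Theta_i(\pi):\theta(\pi)]$ for every $\pi$.

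Section~\ref{Sec: prelim} describes the Fock model and its Koszul homology. Section~\ref{Sec: degree} contains the proof of Theorem~\ref{Thm: degree}. In Section~\ref{Sec: main} we deduce the sufficiency of (S) and the two corollaries. The examples proving Theorem~\ref{Thm: converse} occupy Section~\ref{Sec: examples}.

\section{Preliminaries}\label{Sec: prelim}

From now on $(G,G')$ is irreducible. Everything in this section also holds with the roles of $G$ and $G'$ exchanged.

\subsection{The Fock model}
We refer to \cite{Ho89a} and \cite[\S3]{Ho89b} for this subsection. The group $\tK$ acts on the constants in $\CP$ by a genuine character. Twisting by its inverse, we regard every genuine $\tK$-module as a $K$-module, and likewise for $K'$. Then
\[
\CP=\Sym\Bigl(\bigoplus_b E_b\otimes F_b\Bigr)
\]
as a $K\times K'$-module. The summands $E_b\otimes F_b$, which we call \emph{blocks}, are listed below. Here $A$ or $A_j$ is the standard representation of the corresponding factor of $K$, or its dual, and $B$ or $B_j$ has the same meaning for $K'$. Factors of size zero are kept.
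{\small\[
\begin{array}{c|c|c|l}
\text{Case}&K&K'&\text{Blocks}\\ \hline
1&\RU(n)&\RO(r)\times\RO(s)&A\otimes B_1,\ A^*\otimes B_2\\
2&\RU(n)&\Sp(r)\times\Sp(s)&A\otimes B_1,\ A^*\otimes B_2\\
3&\RU(p)\times\RU(q)&\RU(r)\times\RU(s)&A_1\otimes B_1,\ A_2\otimes B_1^*,\ A_1^*\otimes B_2,\ A_2^*\otimes B_2^*\\
4&\RO(p)\times\RO(q)&\RU(m)&A_1\otimes B,\ A_2\otimes B^*\\
5&\Sp(p)\times\Sp(q)&\RU(m)&A_1\otimes B,\ A_2\otimes B^*\\
6&\RO(n)&\Sp(m)&A\otimes B\\
7&\Sp(n)&\RO(m)&A\otimes B\\
8,\ \BR&\RO(n)&\RO(m)&A\otimes B\\
8,\ \BC&\RU(n)&\RU(m)&A\otimes B,\ A^*\otimes B^*\\
8,\ \BH&\Sp(n)&\Sp(m)&A\otimes B
\end{array}
\]}%
The standard representation of $\Sp(n)$ has dimension $2n$.

For a factor $H$ of $K'$, write $b\in H$ if $F_b$ is the standard representation of $H$ or its dual, and put $f_H=\dim F_b$. An orthogonal or symplectic factor has one block $b$, and a unitary factor has two blocks $b,b'$. In these three cases, respectively, set
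\[
\p_H=\Sym^2E_b,\qquad \textstyle\bigwedge^2E_b,\qquad E_b\otimes E_{b'}.
\]
Then $\p\simeq\bigoplus_H\p_H$ as a $K$-module. An element $X\in\p$ acts on $\CP$ as multiplication by a quadratic polynomial $X^+$, plus an operator that lowers the degree by two. On $\p_H$, the map $X\mapsto X^+$ is the natural map onto the quadratic $H$-invariants in the blocks of $H$. It is zero if $f_H=0$. We make $\CP$ a graded $\Sym(\p)$-module through $X\mapsto X^+$.

\subsection{Types and partitions}
Let $c_j(\mu)$ be the length of the $j$-th column of a partition $\mu$. A \emph{multipartition} is a family $\mu=(\mu_b)$ of partitions indexed by the blocks. With $S_{\mu_b}$ denoting a Schur functor, put
\[
|\mu|=\sum_b|\mu_b|,\qquad S_\mu(E)=\bigotimes_bS_{\mu_b}(E_b),\qquad S_\mu(F)=\bigotimes_bS_{\mu_b}(F_b).
\]
A multipartition $\alpha$ is a \emph{label} for $K'$ if each orthogonal, symplectic or unitary factor $H$ satisfies, respectively,
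\[
c_1(\alpha_b)+c_2(\alpha_b)\leq f_H,\qquad 2c_1(\alpha_b)\leq f_H,\qquad c_1(\alpha_b)+c_1(\alpha_{b'})\leq f_H.
\]
Labels parametrize the $K'$-types: $\alpha$ corresponds to the traceless part $[\alpha]'$ of $S_\alpha(F)$. On a unitary factor its highest weight is $(\alpha_{b,1},\alpha_{b,2},\dots,-\alpha_{b',2},-\alpha_{b',1})$. In the same way, labels $\eta$ for $K$ parametrize the $K$-types $[\eta]\subseteq S_\eta(E)$.

For a type $\sigma$ with label $\eta$, write $|\sigma|=|\eta|$. If $\sigma$ occurs in $\CP$, then $\deg\sigma=|\sigma|$. We use three classical facts, for which see \cite{GoW09}.
\begin{enumerate}
\item[(T1)] If $\sigma$ occurs in a tensor product of $k$ of the modules $E_b$, $E_b^*$, then $|\sigma|\leq k$.
\item[(T2)] If $[\eta]$ occurs in $S_\mu(E)$, then $\eta_b\subseteq\mu_b$ for all $b$.
\item[(T3)] For $\RO(N)$, tensoring with $\det$ changes the length $c_1$ of the first column of the label to $N-c_1$ and keeps the other columns.
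\end{enumerate}

For a partition $\mu$ and integers $N,t\geq0$, define
\[
\|\mu\|_{N,t}:=\sum_{j\leq t}\bigl(N-c_j(\mu)\bigr)+\sum_{j>t}c_j(\mu).
\]
This equals $\sum_{j=1}^N|\mu_j-t|$ if $\mu$ has at most $N$ rows. We always have
\begin{equation}\label{Eq: change}
\|\mu\|_{N,t}-\|\mu\|_{N',t}=t(N-N').
\end{equation}

\begin{lemt}\label{Lem: twist}
If a $K$-type $\sigma$ occurs in $S_\mu(E)$, then for all integers $t_b\geq0$,
\[
\Bigl|\sigma\otimes\bigotimes_b(\det E_b)^{-t_b}\Bigr|\leq\sum_b\|\mu_b\|_{\dim E_b,\,t_b}.
\]
\end{lemt}

\begin{proof}
Embed $S_{\mu_b}(E_b)$ in $\bigotimes_j\bigwedge^{c_j(\mu_b)}E_b$. Apply $\bigwedge^cE_b\otimes(\det E_b)^{-1}\simeq\bigwedge^{\dim E_b-c}E_b^*$ to the first $t_b$ factors, and use (T1).
\end{proof}

\subsection{Koszul homology of the Fock model}
For a $K'$-type $\tau$, consider the $K$-modules
\[
T_i(\tau):=\Tor_i^{\Sym(\p)}\bigl(\Hom_{K'}(\tau,\CP),\BC\bigr).
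\]
To describe them, attach the following numbers to a factor $H$ of $K'$.
\[
\begin{array}{c|ccc}
H&\text{orthogonal}&\text{symplectic}&\text{unitary}\\ \hline
\rho_j&j-1&j&j-\frac12\\
\nu_H(t)&t(t-1)&t(t+1)&2t^2
\end{array}
\]
Thus $\nu_H(t)=2\sum_{b\in H}\sum_{j\leq t}\rho_j$. For $b\in H$, encode a partition $\mu_b$ by the strictly increasing sequence
\[
x_j(\mu_b):=f_H/2+\rho_j-c_j(\mu_b),\qquad j\geq1.
\]

\begin{dfnt}\label{Def: syzygy}
Let $\alpha$ be a label for $K'$. A \emph{syzygy} of $\alpha$ is a multipartition $\mu$ obtained by choosing finite sets $J_b$ of positive integers, performing the following operation for each factor $H$, and sorting the resulting sequences.
\begin{enumerate}
\item If $H$ has one block $b$, change the sign of $x_j(\alpha_b)$ for $j\in J_b$. If $H$ is orthogonal, $|J_b|$ must be even.
\item If $H$ has two blocks $b,b'$, require $|J_b|=|J_{b'}|$. Remove from each of the two sequences the terms indexed by its set, and insert their negatives in the other sequence.
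\end{enumerate}
The \emph{rank} of $\mu$ at $H$ is $t_H=|J_b|$, for $b\in H$. The \emph{index} of $\mu$ is $\sum_b\sum_{j\in J_b}\rho_j$.
\end{dfnt}

The next theorem goes back to Enright's computation of the nilpotent homology of unitary highest weight modules \cite{En88}; see also \cite{EW04}. We use the form given by Sam, Snowden and Weyman. Definition~\ref{Def: syzygy} is their Weyl group modification rule, with the minimal coset representatives and their lengths written out.

\begin{thm}[{\cite[\S\S3--5]{SSW13}}]\label{Thm: SSW}
We have $T_i([\alpha]')\simeq\bigoplus_\mu S_\mu(E)$, where $\mu$ runs over the syzygies of $\alpha$ of index $i$. In particular, $T_0([\alpha]')\simeq S_\alpha(E)$.
\end{thm}

The cited result treats one factor $H$, and two factors are combined by the K\"unneth formula. For $f_H=0$ it is the classical decomposition of $\bigwedge^i\p_H$.

\begin{lemt}\label{Lem: syzygy}
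Let $\mu$ be a syzygy of $\alpha$ with index $i$ and ranks $t_H$.
\begin{enumerate}
\item We have $2i\geq\sum_H\nu_H(t_H)$. If $i>0$, then some $t_H$ is positive.
\item We have $\displaystyle\sum_H\sum_{b\in H}\|\mu_b\|_{f_H,t_H}=|\alpha|-\sum_H\nu_H(t_H)$.
\item Suppose $S_\mu(E)\neq0$, and put $N=1+\max_b\dim E_b$. Then all $J_b$ lie in $\{1,\dots,N\}$, and $\mu$ differs from $\alpha$ only in the first $N$ columns. If $H$ is unitary, then $t_H\leq\dim E_b$ for both $b\in H$.
\end{enumerate}
\end{lemt}

\begin{proof}
Part (1) is immediate. The inequalities defining a label say, in the three cases, that
\[
x_1(\alpha_b)+x_2(\alpha_b)>0,\qquad x_1(\alpha_b)>0,\qquad x_1(\alpha_b)+x_1(\alpha_{b'})>0.
\]
Hence the negated terms take the first $t_H$ places after sorting. For large $M$ this gives
\[
\sum_{b\in H}\Bigl(-\sum_{j\leq t_H}x_j(\mu_b)+\sum_{t_H<j\leq M}x_j(\mu_b)\Bigr)=\sum_{b\in H}\sum_{j\leq M}x_j(\alpha_b).
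\]
Substituting the definition of $x_j$ and summing over $H$ yields (2).

Suppose $J_b\neq\emptyset$, and let $k=\max J_b$. Then $-x_k(\alpha_b)$ is the first term of one of the new sequences. The corresponding partition has
\begin{equation}\label{Eq: rows}
f_H+\rho_1+\rho_k-c_k(\alpha_b)
\end{equation}
rows. This number is at least $k-1$, and it is at least $k\geq t_H$ if $H$ is unitary. The terms of the $b$-th sequence after the $k$-th are not moved. This proves (3).
\end{proof}

\subsection{The degree filtration}
In homological degree zero, the inequality in the next lemma is contained in Howe's argument \cite[\S3]{Ho89b}. The spectral sequence of the degree filtration was used for the cohomology of the Weil representation in \cite{BMR}.

\begin{lemt}\label{Lem: spectral}
Let $\pi$ be a genuine irreducible $(\g,\tK)$-module and $\tau$ a $K'$-type. Put
\[
h_i=\dim\Hom_{K'}(\tau,\Theta_i(\pi)),\qquad e_i=\dim\Hom_K(T_i(\tau),\pi).
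\]
Then $h_i\leq e_i<\infty$ and $\sum_i(-1)^ih_i=\sum_i(-1)^ie_i$. If $e_{i-1}=e_{i+1}=0$, then $h_i=e_i$.
\end{lemt}

\begin{proof}
The spaces $\Hom_{K'}(\tau,\Theta_i(\pi))$ are the homology of the standard complex with terms
\[
\bigl(\textstyle\bigwedge^i\p\otimes\Hom_{K'}(\tau,\CP)\otimes\pi^\vee\bigr)_K.
\]
Filter it by the polynomial degree plus $2i$. Since $[\p,\p]\subseteq\fk$, the differential involves only the action of $\p$ on $\CP\otimes\pi^\vee$. The terms given by multiplication by $X^+$ preserve the filtration degree, and all other terms lower it. The associated graded complex is therefore a Koszul complex, with homology $(T_i(\tau)\otimes\pi^\vee)_K$. This space has dimension $e_i$, which is finite by Lemma~\ref{Lem: syzygy}(3). The filtration is exhaustive and bounded below, so its spectral sequence converges. All assertions follow.
\end{proof}

\begin{cort}\label{Cor: finite}
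For $\pi$ as above, the modules $\Theta_i(\pi)$ have finite length, and $\CU(\g')^{G'}$ acts on all of them by the same character.
\end{cort}

\begin{proof}
The algebras $\CU(\g)^G$ and $\CU(\g')^{G'}$ have the same image in the endomorphisms of $\CP$ \cite{Ho89a,Pr96}. By Wigner's lemma, an element of $\CU(\g)^G$ acting on $\CP$ induces the same map on homology as its transpose acting on $\pi^\vee$. That map is a scalar independent of $i$. The modules $\Theta_i(\pi)$ are admissible by Lemma~\ref{Lem: spectral}, hence of finite length.
\end{proof}

Finite length for reducible $\pi$ follows from the long exact sequence.

\section{Degrees of $K$-types in higher theta lifts}\label{Sec: degree}

For a factor $H$ of $K'$, define a character of $K$ and an integer by
\[
\delta_H:=\prod_{b\in H}\det E_b,\qquad \Delta_H:=\sum_{b\in H}(\dim E_b-\dim F_b).
\]
We begin with an upper bound for the $K$-types of the Koszul homology.

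\begin{lemt}\label{Lem: upper}
Let $\mu$ be a syzygy of $\alpha$ with ranks $t_H$. Every $K$-type $\sigma$ of $S_\mu(E)$ satisfies
\[
\Bigl|\sigma\otimes\prod_H\delta_H^{-t_H}\Bigr|\leq|\alpha|+\sum_H\bigl(t_H\Delta_H-\nu_H(t_H)\bigr).
\]
\end{lemt}

\begin{proof}
Combine Lemma~\ref{Lem: twist}, equation \eqref{Eq: change} and Lemma~\ref{Lem: syzygy}(2).
\end{proof}

The matching lower bound is where we use that $\pi$ occurs in the correspondence.

\begin{lemt}\label{Lem: lower}
Let $\pi\in\CR$, and let $\sigma=[\eta]$ be a $K$-type of $\pi$.
\begin{enumerate}
\item The modules $S_\eta(F)$ and $\theta(\pi)$ have a $K'$-type in common.
\item Let $H$ be a factor of $K'$ and $u\geq0$ an integer. Assume that $u$ is even in Case 1, that $u\leq1$ in Cases 4 and 6, and that $u=0$ in Cases 5, 7 and 8. Then
\[
|\sigma\otimes\delta_H^{-u}|\geq\deg\pi+u\Delta_H.
\]
\end{enumerate}
\end{lemt}

\begin{proof}
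The module $\pi$ is a quotient of the full theta lift of $\theta(\pi)$ to $G$. So (1) is the inequality $h_0\leq e_0$ of Lemma~\ref{Lem: spectral} for the pair $(G',G)$.

For (2), we first check that
\begin{equation}\label{Eq: exact twist}
|\sigma\otimes\delta_H^{-u}|=\sum_{b\in H}\|\eta_b\|_{\dim E_b,\,u}+\sum_{b\notin H}|\eta_b|.
\end{equation}
This is clear for $u=0$, and it follows from (T3) in Cases 4 and 6. In Cases 1--3, each factor of $K$ is unitary, and exactly one of its two blocks $b,b'$ belongs to $H$, say $b$. With $N=\dim E_b$, this factor contributes
\[
\sum_{j=1}^N|\eta_{b,j}-\eta_{b',N+1-j}-u|=\sum_{j=1}^N|\eta_{b,j}-u|+|\eta_{b'}|,
\]
because $\eta_{b,j}$ and $\eta_{b',N+1-j}$ are never both positive. This proves \eqref{Eq: exact twist}.

The assumption on $u$ ensures that $\prod_{b\in H}(\det F_b)^u$ is trivial. Apply Lemma~\ref{Lem: twist} for $K'$ to the type provided by (1). We get
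\[
\deg\pi=\deg\theta(\pi)\leq\sum_{b\in H}\|\eta_b\|_{\dim F_b,\,u}+\sum_{b\notin H}|\eta_b|.
\]
By \eqref{Eq: change} and \eqref{Eq: exact twist}, the right side is $|\sigma\otimes\delta_H^{-u}|-u\Delta_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: degree}]
If $G$ is compact, then $\Theta_i(\pi)=0$. Assume that $G$ is not compact, and let $[\alpha]'$ be a $K'$-type of $\Theta_i(\pi)$. We must show that $|\alpha|>\deg\pi$.

By Lemma~\ref{Lem: spectral} and Theorem~\ref{Thm: SSW}, there is a syzygy $\mu$ of $\alpha$ of index $i$ such that $S_\mu(E)$ and $\pi$ share a $K$-type $\sigma$. The ranks of $\mu$ are not all zero. Note that $\nu_H(t_H)>0$ whenever $t_H>0$.

\smallskip
\emph{Cases 1--3.} Number the two factors $H_1,H_2$ of $K'$ so that $t_1\geq t_2$. They have the same function $\nu$, and $\delta_{H_1}\delta_{H_2}=1$. Compare Lemma~\ref{Lem: upper} with Lemma~\ref{Lem: lower} for $H_1$ and $u=t_1-t_2$, which is even in Case 1. This gives
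\[
|\alpha|-\deg\pi\geq\nu(t_1)+\nu(t_2)-t_2(\Delta_{H_1}+\Delta_{H_2}).
\]
The right side is positive if $t_2=0$. By Lemma~\ref{Lem: syzygy}(1), this covers $i=1$.

Suppose that $t=t_2>0$ and that (S) holds. In Cases 1, 2 and 3, respectively, $\Delta_{H_1}+\Delta_{H_2}$ equals
\[
2n-r-s\leq1,\qquad 2(n-r-s)\leq2,\qquad 2(p+q-r-s)\leq2.
\]
The right side is then at least $2t(t-1)-t$, $2t(t+1)-2t$ and $4t^2-2t$, respectively. These are positive, since $t\geq2$ in Case 1.

\smallskip
\emph{Cases 4 and 6.} There is one factor $H$. Write $t=t_H$. As $\delta_H^2=1$, we take for $u\in\{0,1\}$ the residue of $t$ modulo $2$ and obtain
\[
|\alpha|-\deg\pi\geq\nu_H(t)-(t-u)\Delta_H.
\]
For $t=1$ the right side is $2$. By Lemma~\ref{Lem: syzygy}, we have $t=1$ in Case 4 if $i\leq3$ or $\min(p,q)=1$, and in Case 6 if $i\leq2$.

Suppose that $t\geq2$ and that (S) holds. In Case 4 we have $\Delta_H=p+q-2m\leq3$, so the right side is at least $2t^2-3t>0$. In Case 6 we have $\Delta_H=n-2m\leq2$, so it is at least $t(t+1)-2t>0$.

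\smallskip
\emph{Cases 5, 7 and 8.} Again there is one factor $H$, and now $\delta_H^{t_H}=1$. (For $D=\BR$ this holds because $t_H$ is even.) Condition (S) says that $\Delta_H\leq0$. Taking $u=0$, we find
\[
|\alpha|-\deg\pi\geq\nu_H(t_H)-t_H\Delta_H>0.\qedhere
\]
\end{proof}

\section{Proof of main theorems}\label{Sec: main}

\subsection{Multiplicity of the small theta lift}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
Assume (S). The module $\theta(\pi)$ contains a $K'$-type of degree $\deg\pi$. By Theorem~\ref{Thm: degree}, this type is absent from $\Theta_i(\pi)$ for $i>0$, so $[\Theta_i(\pi):\theta(\pi)]=0$. The term with $i=0$ equals one by Theorem~\ref{Thm: GW}. The converse is Theorem~\ref{Thm: converse}, proved in Section~\ref{Sec: examples}.
\end{proof}

\subsection{Euler--Poincar\'e characteristics and reducible modules}

\begin{proof}[Proof of Corollary~\ref{Cor: EP}]
By Theorems~\ref{Thm: GW} and \ref{Thm: degree}, the difference $\EP(\pi)-[\theta(\pi)]$ is a combination of irreducible modules of degree greater than $\deg\pi$. This proves the assertions about $\theta(\pi)$. In a nontrivial combination $\sum a_\pi\EP(\pi)$, choose $\pi$ of least degree with $a_\pi\neq0$. Since $\theta$ is injective, the coefficient of $\theta(\pi)$ in the combination is $a_\pi$.
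\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: reducible}]
Theorem~\ref{Thm: degree} and the long exact sequence give $[\Theta_1(Y):\theta(\pi)]=0$ for every subquotient $Y$ of $X$. Hence $Y\mapsto[\Theta_0(Y):\theta(\pi)]$ is additive on short exact sequences of such subquotients. For irreducible $Y$, Theorem~\ref{Thm: GW} and the injectivity of $\theta$ show that its value is $1$ if $Y\simeq\pi$ and $0$ otherwise.
\end{proof}

\section{Small theta lifts inside higher theta lifts}\label{Sec: examples}

We now assume that (S) fails and prove Theorem~\ref{Thm: converse}. There are three constructions.

\subsection{Cases 6--8: spherical modules}
Let $\mathbf 1$ be the trivial $K'$-type. The $(\g,\tK)$-module $\CP^{K'}$ is generated by the constants. It therefore has an irreducible quotient $\pi\in\CR$, and $\deg\pi=0$. Thus $\theta(\pi)$ contains $\mathbf 1$.

The algebra $\Sym(\p')^{K'}$ is generated by traces of powers, so it is the image of $\Sym(\g')^{G'}$. By induction on the degree, the $K'$-invariants of $\CU(\g')\otimes_{\CU(\fk')}\mathbf 1$ are generated by $1\otimes1$ over $\CU(\g')^{G'}$. Hence an irreducible module containing $\mathbf 1$ contains it once and is determined by the action of $\CU(\g')^{G'}$. Corollary~\ref{Cor: finite} and Lemma~\ref{Lem: spectral} now give
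\begin{equation}\label{Eq: spherical}
\sum_i(-1)^i[\Theta_i(\pi):\theta(\pi)]=\sum_i(-1)^i\dim\Hom_K(T_i(\mathbf 1),\pi).
\end{equation}

View $\p^*$ as a space of bilinear forms. The $\Sym(\p)$-module $\CP^{K'}$ is supported on the forms of rank at most $\dim B$. Its minimal equivariant free resolution has terms $\Sym(\p)\otimes T_i(\mathbf 1)$. The fibre of this resolution at a form $x$ of rank greater than $\dim B$ is exact. Consequently the virtual character $\sum_i(-1)^iT_i(\mathbf 1)$ vanishes on the stabilizer of $x$ in $K$.

Every $k\in K$ fixes such a form. In Case 6, a decomposition into rotation planes shows that $k$ fixes an alternating form of rank at least $n-2>2m$. In Case 7, the eigenvalues of $k$ come in inverse pairs, so $k$ fixes a symmetric form of rank $2n>m$. In Case 8, all of $K$ fixes a form of rank $\dim A>\dim B$.

So \eqref{Eq: spherical} is zero, and $\theta(\pi)$ occurs in $\Theta_i(\pi)$ for some odd $i$.

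\subsection{Case 1: lowest weight modules}
Here $r+s\leq2n-2$. Exchanging $A$ and $A^*$ if necessary, we assume $r\geq s$. The Fock module $\CP_{[a]}=\Sym(A\otimes\BC^a)$ of the pair $(G,\RO(a))$ is a direct sum of irreducible lowest weight modules. Let $L_a(\alpha)$ be the one paired with the $\RO(a)$-type labelled by $\alpha$. Its part of lowest polynomial degree is $S_\alpha(A)$. We have $\CP=\CP_{[r]}\otimes\CP_{[s]}^\vee$.

Put $k=\lfloor(r-s)/2\rfloor$, and let $\alpha=(2^k)$ be the partition with $k$ parts equal to $2$. Set
\[
\pi=L_{r-s}(\alpha),\qquad L=L_r(\alpha),\qquad Y=L_s(\emptyset)\otimes\pi.
\]
Let $\tau$ be the $K'$-type with label $(\alpha,\emptyset)$. The module $Y$ is a submodule of $\CP_{[r]}$ with lowest part $S_\alpha(A)$, so $L$ is a direct summand of $Y$. As $Y$ is admissible, we have $\Hom_{K'}(\tau,\CP)\otimes\pi^\vee=L\otimes Y^\vee$. Hence
\begin{equation}\label{Eq: Ext}
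\Hom_{K'}(\tau,\Theta_i(\pi))^*\simeq\Ext^i_{\g,\tK}(L,Y).
\end{equation}
In particular $\pi\in\CR$, and $\deg\tau=|\alpha|=\deg\pi$.

Let $\zeta:\fk\to\BC$ be the trace on $A$. Define $\kappa\in(\bigwedge^2\p^*)^K$ by $\kappa(X_1,X_2)=\zeta([X_1,X_2])$.

\begin{lemt}\label{Lem: kappa}
The class of $\kappa\otimes\mathrm{id}_L$ in $\Ext^2_{\g,\tK}(L,L)$ is nonzero.
\end{lemt}

\begin{proof}
For $\RO(r)$, the syzygy of $\alpha$ of index one is $(2^{r+1-k})$. Since $r+1-k=\lceil(r+s)/2\rceil+1\leq n$, Theorem~\ref{Thm: SSW} shows that $L$ is not free over $\Sym(\Sym^2A)$. So $L$ is a proper quotient of its generalized Verma module.

Suppose that $\kappa\otimes\mathrm{id}_L$ is the coboundary of a $K$-map $\psi:\p\to\operatorname{End}(L)$. Let $R=\BC[\varepsilon]/(\varepsilon^2)$. The operators $X+\varepsilon\psi(X)$ for $X\in\p$ and $Z+\varepsilon\zeta(Z)$ for $Z\in\fk$ then define a graded $\g$-module structure on $L\otimes R$. By Nakayama's lemma, $L\otimes R$ is a quotient of the generalized Verma module $M$ over $R$ induced from $S_\alpha(A)\otimes R$.

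The kernel of $M\to L\otimes R$ is nonzero, and its graded pieces are free over $R$. Its lowest nonzero piece lies in a degree greater than $|\alpha|$ and is killed by the degree lowering part of $\p$. Choose $\fk$-highest weight vectors generating free $R$-modules, one in this piece and one in $S_\alpha(A)\otimes R$. On such a vector, of weight $\xi+\varepsilon\zeta$, the Casimir element acts by
\[
\langle\xi+\varepsilon\zeta,\ \xi+\varepsilon\zeta+2\varrho\rangle,
\]
where $\varrho$ is a fixed half sum of positive roots. The Casimir element is a scalar on $M$, so $\langle\xi,\zeta\rangle$ is the same for the two vectors. But $\langle\xi,\zeta\rangle$ is the degree plus a constant. This is a contradiction.
\end{proof}

Contraction with $\kappa$ defines a $(\g',\tKp)$-map $\Theta_2(\pi)\to\Theta_0(\pi)$. Under \eqref{Eq: Ext}, its transpose sends the inclusion $\iota:L\to Y$ to $\kappa\otimes\iota$. This class is nonzero by Lemma~\ref{Lem: kappa}, because $\iota$ splits. The image of the map therefore contains $\tau$. By Theorem~\ref{Thm: GW}, the only constituent of $\Theta_0(\pi)$ containing $\tau$ is $\theta(\pi)$. Hence $\theta(\pi)$ is a constituent of $\Theta_2(\pi)$.

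\subsection{Cases 2--5: lifts of very regular representations}
In these cases $K'$ is connected, and a maximal torus $T'$ of $K'$ is a Cartan subgroup of $G'$. Apart from one family, our examples are theta lifts of discrete series of $G'$, of the kind studied by Li \cite{Li90}.

We choose integers $k_b\geq0$ and a subgroup $G_0\subseteq G$ as follows.
\begin{itemize}
\item In Case 2, take $(k_1,k_2)=(r,s)$ and $G_0=\RO^*(2n_0)$, where $n_0=n-r-s\geq2$.
\item In Case 3, choose $1\leq p_0\leq p$ and $1\leq q_0\leq q$ with $p_0+q_0=p+q-r-s$, and put $G_0=\RU(p_0,q_0)$. Choose the $k_b$ with sums $p-p_0$ and $q-q_0$ over the two factors of $K$, and sums $r$ and $s$ over the two factors of $K'$.
\item In Case 4, choose $k_1+k_2=m$ with $p_0=p-2k_1\geq2$ and $q_0=q-2k_2\geq2$, and put $G_0=\RO(p_0,q_0)$.
\item In Case 5, choose $k_1+k_2=m$ with $p_0=p-k_1\geq1$ and $q_0=q-k_2\geq1$, and put $G_0=\Sp(p_0,q_0)$.
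\end{itemize}
Since (S) fails, these choices are possible with two exceptions. The first is Case 4 with $p,q$ odd and $p+q=2m+4$, where we take $p_0=q_0=3$. The second is Case 5 with $p+q=m+1$, where we take $p_0=q_0=1$. In both exceptions $k_1+k_2=m-1$. Put $z=1$ in the exceptional cases and $z=0$ otherwise. Let $K_0$ and $\p_0$ be the analogues of $K$ and $\p$ for $G_0$.

\begin{thm}\label{Thm: Betti}
There is $\pi\in\CR$ such that
\[
\sum_i[\Theta_i(\pi):\theta(\pi)]\,v^i=
\begin{cases}
\sum_i\dim\bigl(\bigwedge^i\p_0\bigr)^{K_0}v^i&\text{if }z=0,\\
1+v^4&\text{in the exception in Case 4},\\
1+v&\text{in the exception in Case 5}.
\end{cases}
\]
\end{thm}

This completes the proof of Theorem~\ref{Thm: converse}. Indeed, in Cases 2 and 3 the K\"ahler form gives an invariant in $\bigwedge^2\p_0$. In Cases 4 and 5, $\p_0$ is the tensor product $A_1^0\otimes A_2^0$ of the standard modules of the factors of $K_0$, each of dimension at least two. The summand $S_{(2,2)}(A_1^0)\otimes S_{(2,2)}(A_2^0)$ of $\bigwedge^4\p_0$ then contains an invariant.

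To prove the theorem, choose a multipartition $\alpha$ such that $\alpha_b$ has exactly $k_b$ rows. We require all the nonzero parts $\alpha_{b,j}$, and all the distances between them, to be large in terms of the dimensions of $G$ and $G'$. Then $\alpha$ is a label for both $K$ and $K'$. Put $\sigma=[\alpha]$ and $\sigma'=[\alpha]'$.

The highest weight $\lambda$ of $\sigma'$ is very regular for $K'$ and has $z$ zero coordinates. Write $\p'=\p'_+\oplus\p'_{\mathrm o}\oplus\p'_-$ according to the sign of the inner product of a root with $\lambda$. The space $\p'_{\mathrm o}$ vanishes except in the exception in Case 4, where it is the sum of two opposite root spaces. Call a $K'$-type a \emph{lower neighbour} if its highest weight is $\lambda+\beta$ for a root $\beta$ of $\p'_-$.

The following is a variant of the characterization of discrete series due to Schmid and to Hotta and Parthasarathy \cite{Sc75,HP74}.

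\begin{lemt}\label{Lem: unique}
An irreducible $(\g',\tKp)$-module that contains $\sigma'$ and no lower neighbour contains $\sigma'$ exactly once. It is determined by the eigenvalue of the Casimir element $\Omega$.
\end{lemt}

\begin{proof}
Let $Q$ be the quotient of $\CU(\g')\otimes_{\CU(\fk')}\sigma'$ by the submodule generated by the lower neighbours. It suffices to show that $\Hom_{K'}(\sigma',Q)$ is generated over $\BC[\Omega]$ by the canonical map. For then each $Q/(\Omega-c)Q$ is generated by $\sigma'$ and contains it at most once, so it has at most one irreducible quotient.

Let $\mathsf B\subseteq K'_\BC$ be the Borel subgroup whose roots pair negatively with $\lambda$. It preserves $\p'_-$. The $\mathsf B$-module $W=\Sym(\p'/\p'_-)\otimes\BC_\lambda$ has a Koszul resolution with terms $\Sym(\p')\otimes\bigwedge^j\p'_-\otimes\BC_\lambda$. All weights of $\bigwedge^j\p'_-\otimes\BC_\lambda$ are dominant. By the Borel--Weil--Bott theorem, these terms are acyclic for algebraic induction from $\mathsf B$ to $K'_\BC$. We get an exact sequence
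\[
\Sym(\p')\otimes\Ind(\p'_-\otimes\BC_\lambda)\longrightarrow\Sym(\p')\otimes\sigma'\longrightarrow\Ind W\longrightarrow0.
\]
Here $\Ind(\p'_-\otimes\BC_\lambda)$ is a sum of lower neighbours. So the associated graded module of $Q$ is a quotient of $\Ind W$.

Evaluation at a highest weight vector embeds $\Hom_{K'}(\sigma',\Ind W)=\Hom_{\mathsf B}(\sigma',W)$ in $\Sym(\p'/\p'_-)^{T'}=\Sym(\p'_{\mathrm o})^{T'}$. This space is spanned by the images of the powers of the symbol of $\Omega$. The claim follows by induction on the filtration degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Betti}]
There is an irreducible genuine $(\g',\tKp)$-module $\pi'$ containing $\sigma'$ such that
\begin{equation}\label{Eq: cone}
\langle\xi,\lambda\rangle\geq\langle\lambda,\lambda\rangle\quad\text{for the highest weight $\xi$ of every $K'$-type of $\pi'$.}
\end{equation}
Indeed, consider the parabolic subalgebra defined by $\lambda$, whose Levi factor is $\mathfrak t'\oplus\p'_{\mathrm o}$. Induce cohomologically an irreducible module of this Levi factor, chosen so that $\sigma'$ lies in the bottom layer. The induced module contains $\sigma'$ by the bottom layer theorem, and it satisfies \eqref{Eq: cone} by the Blattner bound for its $K'$-types \cite[Chapter V]{KV95}. Take for $\pi'$ a constituent containing $\sigma'$. By \eqref{Eq: cone}, it contains no lower neighbour.

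For a multipartition $\eta$, put $\eta\cdot\alpha=\sum_{b,j}\eta_{b,j}\alpha_{b,j}$, so that $\alpha\cdot\alpha=\langle\lambda,\lambda\rangle$. The inner products of $\lambda$ with the weights of $F_b$ consist of the $k_b$ parts of $\alpha_b$, then $z$ zeros, and then negative numbers. So \eqref{Eq: cone} has the following consequence.
\begin{equation}\label{Eq: test}
\begin{gathered}
\text{If $S_\eta(F)$ and $\pi'$ share a $K'$-type, then $\eta\cdot\alpha\geq\alpha\cdot\alpha$;}\\
\text{if equality holds, then each $\eta_b$ has at most $k_b+z$ rows.}
\end{gathered}
\end{equation}

Let $y\in\fk$ be a semisimple element in the Lie algebra of a maximal torus, with eigenvalues in $\{0,\pm1\}$ on each $E_b$, such that the eigenvalue $1$ has multiplicity $k_b$. Denote the eigenspaces for $1$ and $0$ by $E_b^1$ and $E_b^0$. All $E_b^0$ are nonzero. The centralizer of $y$ in $K$ is $\prod_b\RU(E_b^1)\times K_0$, and it meets every component of $K$.

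\smallskip
\emph{Step 1: $\pi'$ occurs in the correspondence.}
Regard $\alpha$ as a label for $K$, and let $\mu$ be a syzygy of index one for the pair $(G',G)$. It differs from $\alpha$ only in the first two columns, so $\mu\cdot\alpha=\alpha\cdot\alpha$. By \eqref{Eq: rows}, some $\mu_b$ has at least $k_b+\dim E_b^0+1>k_b+z$ rows. By \eqref{Eq: test}, the modules $S_\mu(F)$ and $\pi'$ have no common type.

Thus $e_1=0$ and $e_0>0$ in Lemma~\ref{Lem: spectral}, applied to $(G',G)$, $\pi'$ and $\sigma$. The full theta lift of $\pi'$ is therefore nonzero, and $\pi'=\theta(\pi)$ for some $\pi\in\CR$.

\smallskip
\emph{Step 2: the $K$-types that contribute.}
Let $\tau$ be $\sigma'$ or a lower neighbour, with highest weight $\xi$. Suppose that a $K$-type $[\eta]$ of $\pi$ occurs in $S_\mu(E)$, where $\mu$ is a syzygy of the label of $\tau$. We claim that $\tau=\sigma'$ and $\eta=\alpha$.

By Lemma~\ref{Lem: syzygy}(3), the first $k_b$ rows of $\mu_b$ agree with those of the label of $\tau$. Lemma~\ref{Lem: lower}(1), \eqref{Eq: test} and (T2) give
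\[
\alpha\cdot\alpha\leq\eta\cdot\alpha\leq\mu\cdot\alpha=\langle\xi,\lambda\rangle\leq\alpha\cdot\alpha.
\]
So equality holds throughout. It follows that $\tau=\sigma'$, and that each $\eta_b$ consists of $\alpha_b$ and at most $z$ further rows. This proves the claim if $z=0$.

If $z=1$, it remains to show that $|\eta|\leq|\alpha|$. Let $t$ be the rank of $\mu$. In Case 5, Lemma~\ref{Lem: upper} gives $|\eta|\leq|\alpha|+2t-2t^2\leq|\alpha|$. In Case 4 it gives
\[
|[\eta]\otimes{\det}^t|\leq|\alpha|+4t-2t^2,
\]
which suffices for even $t$. For odd $t$ the right side is at most $|\alpha|+2$. This is impossible, since (T3) gives
\[
|[\eta]\otimes\det|=|\eta|-2c_1(\eta_1)-2c_1(\eta_2)+p+q\geq|\alpha|-2(m-1)-2+(2m+4)=|\alpha|+4.
\]

\smallskip
\emph{Step 3: the multiplicity $b_i$ of $\sigma$ in $T_i(\sigma')$.}
In the range of columns allowed by Lemma~\ref{Lem: syzygy}(3), every column of $\alpha_b$ has length $k_b$. Definition~\ref{Def: syzygy} then shows that the syzygy $\mu$ attached to sets $J_b$ in this range is obtained by placing $\gamma_b$ below $\alpha_b$. Here $\gamma$ is the syzygy of the empty label attached to the same sets, formed with $z$ in place of each $f_H$. The syzygies $\mu$ and $\gamma$ have the same index.

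The eigenvalues of $y$ on $S_\mu(E)$ are at most $|\alpha|$, and the eigenspace for $|\alpha|$ is $S_\alpha(E^1)\otimes S_\gamma(E^0)$. By highest weight theory, a $K$-type is determined by its top $y$-eigenspace, which is an irreducible module for the centralizer of $y$. For $\sigma$ this module is $S_\alpha(E^1)$, with $K_0$ acting trivially. Therefore
\[
b_i=\sum_{\gamma\text{ of index }i}\dim S_\gamma(E^0)^{K_0}.
\]

If $z=0$, Theorem~\ref{Thm: SSW} with $f_H=0$ gives $b_i=\dim(\bigwedge^i\p_0)^{K_0}$. This vanishes for odd $i$, because an element of $K_0$ acts on $\p_0$ by $-1$.

If $z=1$, the syzygies $\gamma$ whose two partitions have at most three rows are
\[
(\emptyset;\emptyset),\quad(11;11),\quad(21;111),\quad(111;21),\quad(211;211),\quad(222;222),
\]
of indices $0,1,2,2,3,4$. For $K_0=\RO(3)\times\RO(3)$, only the first and the last have invariants. For $K_0=\Sp(1)\times\Sp(1)$, only the first two give nonzero modules, and both are trivial. In every case, $\sum_ib_iv^i$ is the polynomial in the theorem.

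\smallskip
\emph{Step 4: conclusion.}
By Step 2 and Lemma~\ref{Lem: spectral}, no $\Theta_i(\pi)$ contains a lower neighbour. Corollary~\ref{Cor: finite} and Lemma~\ref{Lem: unique} then give
\[
[\Theta_i(\pi):\pi']=\dim\Hom_{K'}(\sigma',\Theta_i(\pi))=:h_i.
\]
We have $h_0=1$ by Theorem~\ref{Thm: GW}. By Step 2, the numbers $e_i$ of Lemma~\ref{Lem: spectral} for $\sigma'$ are $b_i\dim\Hom_K(\sigma,\pi)$.

If $b_i$ vanishes for all odd $i$, then $h_i=e_i$ for all $i$. Taking $i=0$ gives $\dim\Hom_K(\sigma,\pi)=1$, so $h_i=b_i$. In the remaining case $e_0=e_1$ and $e_i=0$ for $i\geq2$. Then $h_i=0$ for $i\geq2$, and equality of Euler characteristics gives $h_1=h_0=1$.
\end{proof}

\end{document}
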